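\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\renewenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\qed\par\medskip}
\newcommand{\head}[1]{\par\medskip{\bf #1}\par\nopagebreak\medskip}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cd}{\operatorname{cd}_2}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Embeddings of maximal tori and odd degree descent]{Embeddings of maximal tori in classical groups: odd degree descent beyond global fields}
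\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger, Lee and Parimala proved that over a global field, an \'etale algebra with involution embeds into a central simple algebra with involution as soon as it does so after an extension of odd degree. We prove this descent property for a class of fields that contains the global fields, all fields of cohomological $2$-dimension at most $2$ and, for symplectic involutions, at most $3$. For function fields over an arbitrary ground field of characteristic not $2$, our sufficient condition is also necessary. In particular, we determine the finitely generated fields over which descent holds, for each type of involution. We also show that descent holds over every field exactly in ranks at most $2$, and that it can fail for a product of quadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about embeddings of maximal tori in classical groups. Following \cite{PR}, \cite{Lee}, \cite{BLP1} and \cite{BLP}, we view them as embeddings of an \'etale algebra with involution $(E,\sigma)$ into a central simple algebra with involution $(A,\tau)$. All fields have characteristic $\neq 2$.

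\medskip
Bayer-Fluckiger, Lee and Parimala showed that over a global field $K$, such an embedding exists if it exists over an extension of odd degree (\cite{BLP}, Theorem 8.1; see \cite{B}, \S 20 for isometries). We call this property {\it odd degree descent}. Their proof relies on the obstruction to the Hasse principle. The property is a case of Totaro's question \cite{T} on homogeneous spaces with a zero-cycle of degree one, so it also follows from the work of Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite{BCS} for their ``good'' fields of characteristic $0$ and cohomological dimension $\leq 2$, such as function fields of complex surfaces. Totaro's question has a negative answer in general (\cite{Fl}, \cite{Pa}). The counterexample closest to our subject is due to Beli, Gille and Lee \cite{BGL}, and concerns tori in groups of type $G_2$ over fields like $\mathbf Q(t)$.

\medskip
We first give a necessary and sufficient condition for an embedding to exist, in terms of a Witt group and of the real closures of $K$ (Theorem \ref{criterion}). It implies that odd degree descent holds for number fields, and in each of the following cases (Theorem \ref{descent} and Proposition \ref{examples}):

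\medskip
$\bullet$ $\cd K\leq 2$;

$\bullet$ $\cd K\leq 3$ and $\tau$ is symplectic;

$\bullet$ $\cd K(\sqrt{-1})\leq 1$.

\medskip
The main result is that this list is complete for function fields: {\it if $K$ is a finitely generated transcendental extension of any field, then odd degree descent holds over $K$ for a given type of involution if and only if we are in one of these three cases} (Theorem \ref{main}). For instance, descent holds over $k(x_1,\dots,x_e)$ exactly for the following values of $e$.
\[
\begin{array}{l|ccccc}
k&\mathbf C&\mathbf F_q&\mathbf Q_p,\ \mathbf Q(\sqrt{-1})&\mathbf R&\mathbf Q\\ \hline
\text{orthogonal, unitary}&e\leq 2&e\leq 1&e=0&e\leq 1&e=0\\
\text{symplectic}&e\leq 3&e\leq 2&e\leq 1&e\leq 1&e=0
\end{array}
\]
The answer for all finitely generated fields is in Corollary \ref{fg}.

\medskip
There are two complements. For groups of rank $\leq 2$, descent holds over every field (Theorem \ref{small}), and this is false in each rank $\geq 3$. Moreover, descent can fail even when $E$ is a product of quadratic extensions (Theorem \ref{binary}).

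\medskip
The use of transfers for hermitian forms in odd degree extensions comes from Bayer-Fluckiger and Lenstra \cite{BL}. The local obstruction of \S\ref{sec:val} is of the same nature as the one in \cite{BGL}, and the count of sign changes in \S\ref{sec:real} is inspired by an argument of G{\l}adki and Marshall \cite{GM}.

\section{Definitions, notation and basic facts}\label{sec:def}

\head{Quadratic forms}

For the results recalled here, see \cite{Sch} and \cite{EKM}. We denote by $W(K)$ the Witt ring of a field $K$, by $IK$ its fundamental ideal, and by $\sgn_\xi$ the signature at an ordering $\xi$. The field $K$ is {\it real} if it has an ordering. For an \'etale algebra these notions are taken factor by factor. If $M$ is an \'etale $K$-algebra, $\tr_{M/K}$ denotes the transfer of forms along the trace. We will use the following facts.

\medskip
(F1) If $K'/K$ has odd degree, anisotropic forms remain anisotropic over $K'$ (Springer), and there is a nonzero $K$-linear map $s:K'\to K$ whose transfer satisfies $s_*\qf 1=\qf 1$ in $W(K)$ (Scharlau).

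\smallskip
(F2) We have $\sgn_\xi\tr_{M/K}\varphi=\sum\sgn_\eta\varphi$, where $\eta$ runs over the orderings of $M$ above $\xi$. These correspond to the $K$-homomorphisms from $M$ to the real closure of $K$ at $\xi$.

\smallskip
(F3) A form all of whose signatures vanish is a torsion element of $W(K)$. If $T$ is a preordering of $K$, the forms of signature $0$ at all orderings containing $T$ make up the ideal generated by the $\qf{1,-w}$ with $w\in T$, $w\neq0$ (Pfister; see \cite{La}, \S 1).

\smallskip
(F4) The cohomological $2$-dimension $\cd$ is unchanged by purely inseparable extensions, and by finite extensions of nonreal fields \cite{Se1}. If $K/k$ has transcendence degree $1$, then $\cd K\leq\cd k+1$ (\cite{Se2}, II.4.2).

\head{Algebras with involution}

Let $L$ be either $K$ or a quadratic field extension of $K$. We consider a central simple $L$-algebra $A$ of degree $n$ and an \'etale $L$-algebra $E$ of dimension $n$, with involutions $\tau$ and $\sigma$ whose restrictions to $L$ have fixed field $K$. Let $F$ be the algebra of fixed points of $\sigma$. If $L=K$, we assume that $\dim_KF=[\frac{n+1}2]$. An {\it embedding} $(E,\sigma)\to(A,\tau)$ is an injective homomorphism of $L$-algebras compatible with the involutions.

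The {\it rank} is $m=n$ if $\tau$ is unitary, and $m=[\frac n2]$ otherwise. Throughout the paper, we set
\[
r=1\ \text{ for the orthogonal and unitary types},\qquad r=2\ \text{ for the symplectic type}.
\]

As in \cite{BLP}, \S 2, we assume that $E$ embeds into $A$ as an $L$-algebra, and we regard $E$ as a subalgebra of $A$. (If $L=K$, this condition descends along extensions of odd degree, because $A$ has exponent $\leq2$. In the unitary case it has to be assumed, since $A$ may have odd index.) Then $\sigma$ extends to an involution $\theta$ of $A$ such that $\tau(x)=u^{-1}\theta(x)u$ for some $u\in A^\times$ with $\theta(u)=u$ (\cite{PR}, Proposition 3.1). Let $W(A,\theta)$ be the Witt group of hermitian forms over $(A,\theta)$, and let $\qf u$ be the form $\theta(x)uy$ on $A$.

\begin{prop}\label{witt}
There is an embedding $(E,\sigma)\to(A,\tau)$ if and only if $\qf u=\qf a$ in $W(A,\theta)$ for some $a\in F^\times$.
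\end{prop}

\begin{proof}
By \cite{PR}, Theorem 3.2, there is an embedding if and only if the adjoint involutions of $\qf u$ and $\qf a$ are isomorphic for some $a\in F^\times$. This means that $\qf u\simeq\qf{\lambda a}$ with $\lambda\in K^\times$. By Witt cancellation, two forms on the module $A$ are isometric if and only if they are Witt equivalent.
\end{proof}

\begin{defn}
{\it Odd degree descent holds over $K$} for a given type of involution if, for all $(E,\sigma)$ and $(A,\tau)$ as above with $\tau$ of this type, the existence of an embedding over some extension of odd degree of $K$ implies the existence of an embedding over $K$. We use the same terminology with the rank or the degree fixed.
\end{defn}

\begin{lemma}\label{oddn}
Odd degree descent holds over $K$ for orthogonal involutions of degree $2m+1$ if and only if it holds for orthogonal involutions on split algebras of degree $2m$.
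\end{lemma}

\begin{proof}
In degree $2m+1$ the algebra $A$ is split, $\tau$ is adjoint to a quadratic form $q$, and $E=E_0\times K$. For a symmetric unit $a$ of $E_0$, set $q_a(x)={\rm Tr}_{E_0/K}(ax\sigma(x))$. The square class $\delta$ of $\det q_a$ is independent of $a$. The algebra $E_0$ embeds into the adjoint algebra of a form $q_0$ if and only if $q_0\simeq q_a$ for some $a$. Likewise, $E$ embeds into $(A,\tau)$ if and only if $q\simeq q_a\perp\qf c$ for some $a$, where necessarily $c=\delta\det q$. If this happens over an extension of odd degree, then $q\simeq q_0\perp\qf c$ over $K$, by (F1). By Witt cancellation, the problems for $(E,q)$ and $(E_0,q_0)$ are then equivalent over every extension of $K$. Conversely, a problem $(E_0,q_0)$ that has a solution in odd degree satisfies $\det q_0=\delta$, so it arises in this way from $q=q_0\perp\qf1$.
\end{proof}

\section{The obstruction group}

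In this section and the next, we assume that $n$ is even if $L=K$. Thus $E$ is a quadratic \'etale $F$-algebra. Extension of scalars from $F$ to $A$ gives a homomorphism
\[
\iota:W(F)\to W(A,\theta),\qquad \qf a\mapsto\qf a .
\]
It commutes with base change. It also commutes with the transfers defined by any nonzero linear form $s:M\to K$ on a finite extension $M$ of $K$, since $A_M=F_M\otimes_FA$. We set
\[
\Omega(E,A)=W(A,\theta)/\iota(IF),
\]
and we denote by $\rho\in\Omega(E,A)$ the class of $\qf u-\qf 1$. Call $\varphi\in W(F)$ {\it odd} if it has odd dimension on each factor of $F$. Then $\rho=0$ if and only if $\qf u=\iota(\varphi)$ for some odd $\varphi$.

\begin{lemma}\label{pfister}
There is an $r$-fold Pfister form $\pi$ over $F$ such that $\pi\varphi=0$ implies $\iota(\varphi)=0$, for all $\varphi\in W(F)$.
\end{lemma}

\begin{proof}
If $r=1$, let $B=E$. If $r=2$, let $B$ be the centralizer of $F$ in $A$. In the latter case, over a separable closure the idempotents of $F$ decompose the underlying symplectic space into an orthogonal sum of planes. Hence $B$ is a quaternion algebra over $F$, and $\theta$ induces its canonical involution. In both cases, let $\pi$ be the norm form of $B$ over $F$.

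The map $\iota$ factors through $W(B,\theta)$. On a factor of $B$ that is a division algebra, a hermitian form $h$ is hyperbolic if and only if the quadratic form $h(x,x)$ is hyperbolic (Jacobson; \cite{Sch}, Chapter 10, \S1). On a split factor, every hermitian form is hyperbolic. For $h=\varphi\otimes_FB$, the quadratic form $h(x,x)$ is $\pi\varphi$.
\end{proof}

\begin{lemma}\label{rankone}
Assume that $I^{r+2}F$ is torsion free. If $\varphi\in W(F)$ is odd and all its signatures are $\pm1$, then $\iota(\varphi)=\qf a$ for some $a\in F^\times$.
\end{lemma}

\begin{proof}
Choose $a$ such that $\varphi-\qf a\in I^2F$. The signatures of this difference are divisible by $4$ and belong to $\{0,\pm2\}$, so it is a torsion element. Hence $\pi(\varphi-\qf a)$ is a torsion element of $I^{r+2}F$, and Lemma \ref{pfister} applies.
\end{proof}

\begin{lemma}\label{realclosed}
Let $R$ be a real closure of $K$, and let $\varphi\in W(F_R)$ be odd. Assume that $\iota(\varphi)=\qf a$ for some $a\in F_R^\times$. Then there are $b\in F_R^\times$ and $\psi\in W(F_R)$ with $\varphi=\qf b+2\psi$ and $\iota(\psi)=0$.
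\end{lemma}

\begin{proof}
We have $W(F_R)=\Z^p\times(\Z/2\Z)^q$, where $p$ is the number of real factors, and $\varphi=\qf a+2\psi$ with $\psi\in\Z^p$. Note that $2\iota(\psi)=0$. By the classification of hermitian forms over real closed fields, $W(A_R,\theta)$ is $0$, $\Z$ or $\Z/2\Z$. So if $\iota(\psi)\neq0$, this group is $\Z/2\Z$, and $\iota(\varepsilon)\neq0$ for some standard basis vector $\varepsilon$ of $\Z^p$. Changing the sign of $a$ on the corresponding factor replaces $\psi$ with $\psi\pm\varepsilon$, which is in the kernel of $\iota$.
\end{proof}

\section{A necessary and sufficient condition}

A field $M$ has the {\it strong approximation property} (SAP) if every open and closed subset of its space of orderings is the set where some $c\in M^\times$ is positive. This is automatic if $M$ is nonreal.

\begin{defn}
The field $K$ has {\it property $(P_r)$} if, for every finite extension $M$ of $K$, the group $I^{r+2}M$ is torsion free and $M$ has SAP.
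\end{defn}

\begin{prop}\label{examples}
Property $(P_r)$ holds if $K$ is a number field, if $\cd K\leq r+1$, or if $\cd K(\sqrt{-1})\leq1$.
\end{prop}

\begin{proof}
Each hypothesis passes to finite extensions, so we only consider $M=K$. For number fields, use the Hasse--Minkowski theorem and weak approximation. If $\cd K\leq r+1$, then $K$ is nonreal, and $I^{r+2}K=0$ by the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem. In the last case $I^2K(\sqrt{-1})=0$, which implies that $I^2K$ is torsion free (\cite{EKM}, \S35). Moreover, every form $\qf{1,a}\qf{1,b}$ is split by $K(\sqrt{-1})$, hence is isometric to some $\qf{1,1}\qf{1,c}$. The sets $\{c>0\}$ are therefore stable under intersections and complements, and this gives SAP.
\end{proof}

The next theorem takes the place of \cite{BLP}, Theorem 6.1. The obstruction group is less explicit than the one given there for global fields, but no orientations and no finite places are involved.

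\begin{theo}\label{criterion}
Assume that $K$ has property $(P_r)$. There is an embedding $(E,\sigma)\to(A,\tau)$ if and only if the following two conditions hold.

\smallskip
{\rm (a)} For every real closure $R$ of $K$, there is $a\in F_R^\times$ such that $\qf u=\qf a$ in $W(A_R,\theta)$.

\smallskip
{\rm (b)} We have $\rho=0$ in $\Omega(E,A)$.
\end{theo}

\begin{proof}
The conditions are necessary by Proposition \ref{witt}. Assume that they hold, and write $\qf u=\iota(\varphi)$ with $\varphi$ odd. By Lemma \ref{rankone} and Proposition \ref{witt}, it suffices to find $\chi\in IF$ such that $\iota(\chi)=0$ and all the signatures of $\varphi-\chi$ are $\pm1$. If $K$ is nonreal, take $\chi=0$. Suppose that $K$ is real.

Let $\xi$ be an ordering of $K$. Witt groups commute with directed unions of fields. Hence Lemma \ref{realclosed} provides a finite extension $M$ of $K$ inside the real closure at $\xi$, and elements $b\in F_M^\times$ and $\psi\in W(F_M)$, such that
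\begin{equation}\label{local}
\varphi_M=\qf b+2\psi,\qquad\iota(\psi)=0 .
\end{equation}
By SAP, there is $c\in M^\times$ that is positive at exactly one ordering of $M$ above $\xi$. The set of orderings of $K$ having exactly one extension to $M$ with $c>0$ is the set where $\tr_{M/K}\qf{1,c}$ has signature $2$. So it is an open and closed neighborhood of $\xi$.

By compactness, the space of orderings of $K$ has a finite partition into open and closed sets $V_l$, each contained in one of these neighborhoods. Let $M_l,b_l,\psi_l,c_l$ be the corresponding data. Using SAP again, we modify $c_l$ so that it keeps its signs above $V_l$ and is negative at all other orderings. Now for each ordering $\xi$ of $K$ there is exactly one pair $(l,\xi')$, where $\xi'$ is an ordering of $M_l$ above $\xi$ at which $c_l>0$. Set
\[
\chi=\sum_l\tr_{F_{M_l}/F}\bigl(\qf{1,c_l}\,\psi_l\bigr)\in IF .
\]
Since $\iota$ commutes with transfers and with multiplication by $\qf{1,c_l}$, we have $\iota(\chi)=0$.

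Let $\eta$ be an ordering of $F$ above $\xi$. By (F2), the orderings of $F_{M_l}$ above $\eta$ correspond bijectively to the orderings of $M_l$ above $\xi$. Let $\eta'$ correspond to the distinguished pair $(l,\xi')$. Then (F2) and (\ref{local}) give
\[
\sgn_\eta\chi=2\sgn_{\eta'}\psi_l=\sgn_\eta\varphi-\sgn_{\eta'}\qf{b_l}.
\]
Hence $\sgn_\eta(\varphi-\chi)=\pm1$.
\end{proof}

\section{An application - odd degree descent}

\begin{theo}\label{descent}
If $K$ has property $(P_1)$, then odd degree descent holds over $K$ for the orthogonal and unitary types. If $K$ has property $(P_2)$, then it holds for the symplectic type.
\end{theo}

\begin{proof}
By Lemma \ref{oddn}, we may assume that $n$ is even if $L=K$. Suppose that there is an embedding over an extension $K'$ of odd degree, so that $\qf u_{K'}=\qf{a'}$ with $a'\in F_{K'}^\times$. Condition (a) of Theorem \ref{criterion} holds, because $K'$ embeds into every real closure of $K$. Let $s$ be as in (F1). The form $\varphi=s_*\qf{a'}\in W(F)$ has dimension $[K':K]$ on each factor, and by Frobenius reciprocity
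\[
\iota(\varphi)=s_*(\qf u_{K'})=s_*\qf1\cdot\qf u=\qf u .
\]
Hence condition (b) holds as well.
\end{proof}

Global fields have property $(P_1)$, and $(P_1)$ implies $(P_2)$, so this contains \cite{BLP}, Theorem 8.1. In small rank no hypothesis on $K$ is needed.

\begin{theo}\label{small}
In rank $m\leq2$, odd degree descent holds over every field and for every type.
\end{theo}

\begin{proof}
By Theorem \ref{descent}, we may assume that $K$ is infinite. Then $E=L[e]$ for some $e$ with $\sigma(e)=-e$. If $f$ is the minimal polynomial of $e$, embeddings correspond to the skew elements of $(A,\tau)$ with reduced characteristic polynomial $f$. Suppose that such an element exists over an extension $K'$ of odd degree. The case $n=1$ is trivial.

\smallskip
{\it Degree $2$.} We can choose $e$ of trace zero, with $e^2\in K^\times$. On the skew elements of trace zero, $y\mapsto y^2$ is a quadratic form over $K$. It represents $e^2$ over $K'$, hence over $K$ by (F1).

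\smallskip
{\it Orthogonal type, degree $4$.} By \cite{KMRT}, \S15.B, $(A,\tau)$ is the norm of a quaternion algebra $Q$ with its canonical involution over a quadratic \'etale $K$-algebra $Z$. The skew elements of $A$ correspond to the pure quaternions $z$ of $Q$. If $\zeta_1,\zeta_2$ are the conjugates of $z^2\in Z$, the element attached to $z$ has eigenvalues $\pm\sqrt{\zeta_1}\pm\sqrt{\zeta_2}$, and characteristic polynomial
\[
X^4-2(\zeta_1+\zeta_2)X^2+(\zeta_1-\zeta_2)^2 .
\]
So for a solution $z$ over $K'$, the element $\zeta=z^2$ of $Z\otimes_KK'$ is a root of a monic quadratic polynomial over $K$. As $[K':K]$ is odd, we get $\zeta\in Z$. By (F1) applied to each factor of $Z$, some pure quaternion of $Q$ has square $\zeta$.

\smallskip
{\it Orthogonal type, degrees $3$ and $5$.} Apply Lemma \ref{oddn}.

\smallskip
{\it Symplectic type, degree $4$.} Let $V$ be the $5$-dimensional space of symmetric elements of trace zero, with the quadratic form $x\mapsto x^2$. The commutator action identifies the skew elements of $A$ with the skew endomorphisms of $V$ (\cite{KMRT}, \S15.C). It turns the eigenvalues $\pm\lambda,\pm\mu$ into $0,\pm\lambda\pm\mu$. The two characteristic polynomials determine each other, and the second is separable if the first is. We are thus reduced to the orthogonal type in degree $5$.
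\end{proof}

\section{Scaled trace forms and valuations}\label{sec:val}

We now turn to counterexamples. Let $F$ be an \'etale $K$-algebra and let $h\in W(K)$. We say that $(F,h)$ is {\it solvable} over an extension $M$ of $K$ if $h_M=\tr_{F_M/M}\qf a$ in $W(M)$ for some $a\in F_M^\times$. A type of involution, and hence $r$, is fixed.

\begin{lemma}\label{dictionary}
Assume that $(F,h)$ is solvable over an extension $K'$ of odd degree. Assume also that there is an $r$-fold Pfister form $\pi$ over $K$ such that $\pi h\neq\pi\tr_{F/K}\qf a$ in $W(K)$ for all $a\in F^\times$. Then odd degree descent fails over $K$ in all the ranks $m=\dim F+2j$, $j\geq0$. For the orthogonal type, it fails in both degrees $2m$ and $2m+1$.
\end{lemma}

\begin{proof}
Write $\pi=\qf{1,-d}$ or $\pi=\qf{1,-d}\qf{1,-c}$, and let $N=K(\sqrt d)$. This is a quadratic extension, as $\pi\neq0$. We have $\tr_{N/K}\qf{\sqrt d}=0$, and $\pi$ annihilates all transfers from $N$. So the hypotheses are preserved when $F$ is replaced with $F\times N$, and we may assume that $j=0$. By (F1), we can represent $h$ by a form on the vector space $F$.

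Let $(D,\gamma)$ be $N$ with its conjugation in the unitary case, $\End_K(N)$ with the involution adjoint to the norm form in the orthogonal case, and the quaternion algebra $(d,c)$ with its canonical involution in the symplectic case. In each case $D$ contains $N$, and $\gamma$ induces the conjugation of $N$. Set
\[
E=F\otimes_KN,\qquad A=\End_K(F)\otimes_KD,
\]
with $\sigma=1\otimes\gamma$, $\tau=\ad_h\otimes\gamma$ and $\theta=\ad_{\tr\qf1}\otimes\gamma$, where $\ad$ denotes the adjoint involution. Morita equivalence and Jacobson's theorem give an injection $W(A,\theta)\simeq W(D,\gamma)\to W(K)$ which sends $\qf u$ to $\pi h$ and $\qf a$ to $\pi\tr_{F/K}\qf a$. The same is true over $K'$. We conclude by Proposition \ref{witt} and Lemma \ref{oddn}.
\end{proof}

\begin{prop}\label{valuation}
Let $v$ be a valuation of $K$ that is trivial on the prime field, with residue field $\kappa$ and value group $\Gamma\neq2\Gamma$. Assume that $I^{r+1}\kappa\neq0$, and that one of the following holds:

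\smallskip
{\rm (a)} $\kappa$ is Hilbertian;

{\rm (b)} $\Gamma=\Z$, and $X^2-X+1$ has a root in $\kappa$.

\smallskip
\noindent Then odd degree descent fails over $K$ in every rank $m\geq3$.
\end{prop}

\begin{proof}
Let $K_v$ be the henselization of $K$, and consider
\[
g_z=X^3-3X+1-z(X^2-X).
\]
If $x$ is a root of $g_z$, so is $1/(1-x)$. Hence $g_z$ defines a cyclic cubic extension whenever it is irreducible. In case (a), choose $z$ in the valuation ring so that the reduction of $g_z$ is irreducible. In case (b), let $\zeta\in K_v$ be a root of $X^2-X+1$, and choose $z\in K$ with $v(z-3\zeta)=1$. Then $g_z=(X-\zeta)^3-(z-3\zeta)(X^2-X)$ is an Eisenstein polynomial in $X-\zeta$. In both cases, set $F_0=K[X]/(g_z)$.

We claim that for all $a\in F_0^\times$, the form $\tr_{F_0/K}\qf a$ is similar over $K_v$ to a diagonal form with unit entries. In case (a), $v$ is inert in $F_0$. So $a$ is the product of an element of $K^\times$ and a unit $a_0$, and $\tr\qf{a_0}$ is unimodular on the valuation ring. In case (b), $v$ is totally ramified of odd degree. So $a$ is the product of an element of $K_v^\times$ and a square of $F_0\otimes K_v$, and $\tr\qf1\simeq\qf{1,1,1}$ by (F1), since this holds over $F_0$. The claim follows.

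Choose an $r$-fold Pfister form $\pi$ with unit entries, and a unit $b$, such that the reduction of $\pi\qf{1,-b}$ is anisotropic. Choose $t\in K^\times$ with $v(t)\notin2\Gamma$, and let $\partial_1,\partial_t:W(K_v)\to W(\kappa)$ be the residue homomorphisms attached to $1$ and $t$. By the claim, for each $a\in F_0^\times$ one of them vanishes on $\pi\tr_{F_0/K}\qf a$. Consider the pairs
\[
(F,h)=\bigl(F_0,\ \qf{1,-b,t}\bigr)\quad\text{and}\quad(F,h)=\bigl(F_0\times K,\ \qf{1,-b,t,-bt}\bigr).
\]
For the first pair, both residues of $\pi h$ are nonzero. For the second, both residues of $\pi h$ are anisotropic of dimension $2^{r+1}$, whereas one residue of $\pi\tr_{F/K}\qf a$ is represented by a form of dimension $\leq2^r$. So in both cases $\pi h\neq\pi\tr_{F/K}\qf a$ for all $a\in F^\times$. Both pairs are solvable over $F_0$, because $F\otimes_KF_0$ is a product of copies of $F_0$. Now apply Lemma \ref{dictionary}.
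\end{proof}

\begin{remark}
In the unitary example of rank $3$, the embeddings are the rational points of the variety of symmetric elements with characteristic polynomial $g_z$. This is a homogeneous space under ${\rm SU}(A,\tau)$ whose stabilizers are tori. It has points over $L$ and over $F_0$, hence a zero-cycle of degree one, but no rational point. One can take $K=\mathbf R(x,y)$. So the result of the appendix of \cite{BLP}, on homogeneous spaces with connected stabilizers, does not extend from number fields to fields of virtual cohomological dimension $2$. For torsors over such fields, see the positive results of Black \cite{Bl}.
\end{remark}

\section{Function fields}

By a {\it function field} over $k$ we mean a finitely generated extension of $k$ of positive transcendence degree.

\begin{theo}\label{main}
Let $K$ be a function field over an arbitrary field $k$ of characteristic $\neq2$, and fix a type of involution. The following are equivalent.

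\smallskip
{\rm (i)} Odd degree descent holds over $K$ for this type.

{\rm (ii)} The field $K$ has property $(P_r)$.

{\rm (iii)} We have $\cd K\leq r+1$ or $\cd K(\sqrt{-1})\leq1$.

\smallskip
\noindent Suppose that these conditions fail. If $K$ is nonreal, if $K/k$ has transcendence degree $\geq2$, or if $k$ is Hilbertian, then descent fails in every rank $m\geq3$.
\end{theo}

Some restriction on $K$ is needed here, since (i) is trivially true for fields without proper extensions of odd degree. The proof begins with a lemma. By a {\it curve} we mean a smooth, projective and geometrically connected one.

\begin{lemma}\label{point}
Let $C$ be a curve over an infinite perfect field $k$, and let $k_1/k$ be a finite extension with $C(k_1)\neq\varnothing$. Then $C$ has a closed point whose residue field is an extension of odd degree of $k_1$.
\end{lemma}

\begin{proof}
View $k_1$ inside $\overline k$. By Riemann--Roch, there is a function $f\in k_1(C)$ of odd degree. For each $k$-embedding $\beta:k_1\to\overline k$ other than the inclusion, choose a nonzero polynomial $P_\beta$ over $\overline k$ with $P_\beta(f,f^\beta)=0$. As $k$ is infinite, the embeddings of $k_1$ are algebraically independent. So there is $c\in k_1$ with $P_\beta(c,\beta(c))\neq0$ for all $\beta$. Some point $x\in C(\overline k)$ with $f(x)=c$ has odd degree over $k_1$. A $k$-automorphism of $\overline k$ that fixes $x$ cannot restrict to any $\beta$, for then we would have $f^\beta(x)=\beta(c)$. Hence $k(x)=k_1(x)$.
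\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{examples} and Theorem \ref{descent} show that (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Assume that (iii) fails. If the transcendence degree is at least $2$, we replace $k$ with a function field over $k$, which is Hilbertian. So we may assume that $K/k$ has transcendence degree $1$.

\smallskip
Suppose that $K$ is nonreal. Let $K^*$ be the compositum of $K$ with the perfect closure of $k$, and write $K^*=k^*(C)$, where $k^*$ is the field of constants and $C$ is a curve. We have $\cd K^*\geq r+2$, so $k^*$ is infinite. Choose a finite extension $k_0$ of $k^*$ that contains a root of $X^2-X+1$ and over which $C$ has a point. By (F4), we have $\cd k_0\geq r+1$. Hence $H^{r+1}(k_1,\Z/2\Z)\neq0$ for some finite extension $k_1$ of $k_0$, and $I^{r+1}k_1\neq0$ by the Milnor conjecture.

By Lemma \ref{point} and (F1), $K^*/k^*$ has a place whose residue field $\kappa^*$ contains $k_1$ and satisfies $I^{r+1}\kappa^*\neq0$. Its restriction to $K$ is a discrete valuation, and $\kappa^*$ is purely inseparable over the residue field $\kappa$ of this restriction. Thus $\kappa$ contains a root of $X^2-X+1$. Also $I^{r+1}\kappa\neq0$, because every square class of $\kappa^*$ comes from $\kappa$. By Proposition \ref{valuation} (b), descent fails in every rank $m\geq3$.

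\smallskip
Suppose that $K$ is real and $k$ is Hilbertian. By the Artin--Lang theorem, $K/k$ has a place with real residue field $\kappa$. Then $\kappa$ is Hilbertian and $I^{r+1}\kappa\neq0$, so Proposition \ref{valuation} (a) gives the same conclusion.

\smallskip
For the remaining real fields, the failure of (i) is Proposition \ref{realcurve} below.
\end{proof}

\begin{coro}\label{fg}
Let $K$ be a finitely generated field of characteristic $\neq2$, and let $m\geq3$.

\smallskip
{\rm (a)} Odd degree descent holds over $K$ in rank $m$ for the orthogonal type, or for the unitary type, if and only if $K$ is finite or global.

\smallskip
{\rm (b)} It holds in rank $m$ for the symplectic type if and only if $K$ is finite, global, of transcendence degree $2$ over $\mathbf F_p$, or nonreal of transcendence degree $1$ over $\mathbf Q$.
\end{coro}

\begin{proof}
Let $e$ be the transcendence degree over the prime field. If $K$ is nonreal, then $\cd K$ is $e+1$ in positive characteristic and $e+2$ in characteristic $0$ (\cite{Se2}, II.4, and (F4)). As $\mathbf Q$ is Hilbertian, the result follows from Theorems \ref{descent} and \ref{main}.
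\end{proof}

\section{Real curves}\label{sec:real}

This section completes the proof of Theorem \ref{main}. A real function field need not have a valuation as in Proposition \ref{valuation}, and we will then use a global obstruction. We do not determine the smallest rank in which descent fails for such fields.

\begin{prop}\label{realcurve}
Let $K$ be a real function field with $\cd K(\sqrt{-1})\geq2$. Then odd degree descent fails over $K$ for each type.
\end{prop}

Write $K=k(C)$ for a curve $C$. By the Artin--Lang theorem, $k$ has a real closure $R$ with $C(R)\neq\varnothing$. Let $v$ be the valuation of $R$ whose ring is the convex hull of $\Z$. Recall that a torsion free abelian group and a subgroup of finite index are either both $2$-divisible or both not.

\head{The case where $v(k^\times)$ is not $2$-divisible}

Choose $x\in R(C)$ whose values on $C(R)$ cover $[0,1]$. By the Baer--Krull theorem, $R(x)$ has an ordering with $0<x<1$ for which the ring of the Gauss extension of $v$ is convex. By Tarski's transfer principle, this ordering extends to $R(C)$. The convex hull of the Gauss ring defines a valuation of $R(C)$ with real residue field. Let $w$ be its restriction to $K$.

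Since $R(C)/K$ is algebraic, some $z\in K$ has a residue that is transcendental over the residue field of $k$. So $w$ induces the Gauss valuation on $k(z)$, and $K/k(z)$ is finite. Hence the residue field of $w$ is a real function field, in particular Hilbertian, and $v(k^\times)$ has finite index in $w(K^\times)$. Proposition \ref{valuation} (a) applies, and Proposition \ref{realcurve} is proved in this case.

\medskip
From now on we assume that $v(k^\times)$ is $2$-divisible.

\begin{lemma}\label{kappa}
There are a closed point of $C$ with residue field $\kappa$, an element $\omega\in\kappa$, and $k$-embeddings $\alpha_1,\alpha_2:\kappa\to R$ such that
\[
|\alpha_1(\omega)-1|<\tfrac1{10},\qquad|\alpha_2(\omega)+1|<\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
Let $k_0\subset R$ be a finite extension of $k$ with $C(k_0)\neq\varnothing$. Let $S$ be a $2$-Sylow subgroup of ${\rm Gal}(\overline k/k_0)$ containing ${\rm Gal}(\overline k/R)$. If $S$ had order $2$, then $\cd k_0(\sqrt{-1})=0$, and $\cd K(\sqrt{-1})\leq1$ by (F4). So ${\rm Gal}(\overline k/R)$ is contained in an open subgroup of index $2$ of $S$. Hence some finite extension $k_1\subset R$ of $k_0$ contains a positive element $c$ that is not a square.

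The group $v(k_1^\times)$ is $2$-divisible. Multiplying $c$ by a square, we may assume that $v(c)=0$. Multiplying it by the square of a rational number, we may assume that $|c-1|<\frac1{10}$. Let $\omega=\sqrt c$, and apply Lemma \ref{point} to $k_1(\omega)$. The two $k_1$-embeddings of $k_1(\omega)$ into $R$ extend to any extension of odd degree.
\end{proof}

\head{A construction over $\kappa(t)$}

Let $M'=\kappa(y)$ and $M=\kappa(t)$, where $t=y^3-4y$. Set $f=(y-2)^2-9\omega$, and
\begin{align*}
f_1&=(y-2)^2-\omega,\\
f_2&=f\cdot(y+2)(y-4)\bigl((y-1)^2+4\omega\bigr),\\
f_3&=f\cdot y\,(y-6)\bigl((y-3)^2+4\omega\bigr).
\end{align*}
For $\omega=\pm1$, these polynomials would be negative exactly on the following sets.
\[
\begin{array}{l|ccc}
&f_1&f_2&f_3\\ \hline
\omega=1&(1,3)&(-2,-1)\cup(4,5)&(-1,0)\cup(5,6)\\
\omega=-1&\varnothing&(-2,-1)\cup(3,4)&(0,1)\cup(5,6)
\end{array}
\]
In a real closed field where $\omega$ is within $\frac1{10}$ of $\pm1$, the table stays valid after moving the odd endpoints by less than $\frac15$. In the first row, the endpoints near $-1$ and $5$ are the roots of $f$, so they remain common to $f_2$ and $f_3$.

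For an ordering of $M'$, let $\nu$ be the number of $i$ such that $f_i<0$. If $t>0$ and the equation $y^3-4y=t$ has three real roots, then two of them are in $(-2,0)$ and one is in $(2,\frac52)$. The table therefore gives the following.

\medskip
(A) If $\xi$ is an ordering of $M$ with $|\omega-1|<\frac1{10}$ and $t>0$, then $\nu$ takes the same value at all the extensions of $\xi$ to $M'$. If moreover $t<1$, there are three extensions, $\nu=1$, and each $f_i$ is negative at exactly one of them.

\smallskip
(B) For $l=1,2$, let $U_i^l$ be the image under $y\mapsto y^3-4y$ of the set $\{y\in R\mid\alpha_l(f_i)(y)\leq0\}$. It is closed and bounded, and its elements are $\leq192$. For $i\neq j$ we have
\[
U_i^1\cap U_j^1\subset[0,192],\qquad U_i^2\cap U_j^2\subset\{0\}.
\]

\medskip
Let $\mu=(7+3\omega^2)^3$. For every ordering of $\kappa$, the real roots of the $f_i$ have absolute value $\leq6+3\omega^2$. Hence $\nu=0$ whenever $|t|>\mu$. Let $e=100(\omega-1)^2-1$; it is nonzero, since $\alpha_1(e)<0$. We call an ordering of $M$ {\it good} if the two elements
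\[
t(t+\mu),\qquad t^2-\mu^2(e+e^{-1})
\]
are positive. The orderings in (A) are good, and every other good ordering satisfies $|t|>\mu$. So $\nu$ is constant above each good ordering.

Set $\varphi=\sum_i\qf{2,-2f_i}\in W(M')$; its signature is $2\nu$. Let $s:M'\to M$ be as in (F1), and let $\psi=s_*\varphi$. Writing $s$ as a scaled trace, we see from (F2) that $\sgn_\xi\psi$ is a combination of the signatures of $\varphi$ above $\xi$, with coefficients $\pm1$ whose sum is $1$. Hence $\sgn_\xi\psi=2\nu$ when $\xi$ is good. By (F3), we can write
\[
\varphi-\psi_{M'}=\sum_j\lambda_j\qf{2,-2w_j},
\]
where $\lambda_j,w_j\in M'^\times$ and each $w_j$ is positive above all good orderings. Define
\[
F_i=M'[\sqrt{-f_i}],\qquad G_j=M'[\sqrt{-w_j}],
\]
\[
F=F_1\times F_2\times F_3\times\prod_j(G_j\times G_j),\qquad h=\sum_i\tr_{F_i/M}\qf1-\psi .
\]
We regard $F$ as an \'etale $M$-algebra. Note that good orderings do not extend to the $G_j$.

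\begin{lemma}\label{solvable}
The pair $(F,h)$ is solvable over $M'$.
\end{lemma}

\begin{proof}
As an $M'$-algebra, $F_i\otimes_MM'$ is the product of $F_i$ and of a complementary factor. We have $\tr_{F_i/M'}\qf1=\qf{2,-2f_i}$ and $\tr_{F_i/M'}\qf{\sqrt{-f_i}}=0$. So the element $(\sqrt{-f_i},1)$ has scaled trace form $(\tr_{F_i/M}\qf1)_{M'}-\qf{2,-2f_i}$. Similarly, the elements $\lambda_j$ and $-\lambda_j(\sqrt{-w_j},1)$ of the two copies of $G_j\otimes_MM'$ together contribute $\lambda_j\qf{2,-2w_j}$. The sum of all these contributions is $h_{M'}$.
\end{proof}

\head{Passing to the field $K$}

Let $\Sigma$ be the set of $k$-embeddings $\kappa\to R$. Choose $B\in R$, $B>192$, so large that for each $\alpha\in\Sigma$, every ordering of $R(t)$ with $|t|>B$ induces via $\alpha$ a good ordering of $M$ with $|t|>\mu$. At such an ordering $h$ has signature $0$, and there is no ordering of $F$ above it.

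Let $K_1=\kappa(C)$, and let $p\in C(\kappa)$ be given by the closed point of Lemma \ref{kappa}. The points $\alpha(p)\in C(R)$, $\alpha\in\Sigma$, are distinct. Let $P_0$ be a closed point of $C_\kappa$ with nonreal residue field. By Riemann--Roch, for large $N$ the divisor $p+NP_0$ is the divisor of zeros of a function. We embed $M$ into $K_1$ by sending $t$ to such a function. For $\alpha\in\Sigma$, the function $t_\alpha\in R(C)$ has a simple zero at $\alpha(p)$ and no other zero in $C(R)$. As $C$ is projective, after multiplying $t$ by a large element of $k$ we may assume that the sets
\[
Z_\alpha=\{x\in C(R)\mid|t_\alpha(x)|\leq B\}
\]
are pairwise disjoint, and that $t_{\alpha_1}$ maps $Z_{\alpha_1}$ homeomorphically onto $[-B,B]$. Let $J$ be the arc of $C(R)$ defined by $0<t_{\alpha_1}<B$.

We regard $F^*=F\otimes_MK_1$ as an \'etale $K$-algebra, and we set $h^*=\tr_{K_1/K}(h_{K_1})$.

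\begin{lemma}\label{parity}
There is no $a\in F^{*\times}$ such that $\tr_{F^*/K}\qf a$ and $h^*$ have the same signature at all orderings of $K$.
\end{lemma}

\begin{proof}
Suppose that $a$ exists. Let $b_i\in K_1^\times$ be the norm of its component in $F_i\otimes_MK_1$, and set $g_i=b_i\,{\rm N}_{M'/M}(f_i)$.

Each side of a point $x\in J$ defines an ordering of $R(C)$, hence of $K$. Its extensions to $K_1$ are indexed by $\Sigma$. For $\alpha\neq\alpha_1$ we have $x\notin Z_\alpha$, so $\alpha$ contributes to neither signature in formula (F2). Hence $\tr_{F^*/K_1}\qf a$ and $h_{K_1}$ have the same signature at the extension given by $\alpha_1$. Its restriction to $M$ is as in (A), hence good. By the definition of $h$, the element $a$ is negative at exactly $\nu$ of the orderings of $F^*$ above it. So $b_1b_2b_3$ has sign $(-1)^\nu$, and by (A) so does ${\rm N}_{M'/M}(f_1f_2f_3)$. Therefore
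\begin{equation}\label{product}
\alpha_1(g_1g_2g_3)\ \text{ is positive on both sides of every point of } J .
\end{equation}
On the other hand, if $f_i$ is positive at all the extensions to $M'$ of an ordering of $M$, then $F_i$ has no ordering above it, and both factors of $g_i$ are positive. So for $l=1,2$ and $x\in C(R)$,
\begin{equation}\label{support}
\alpha_l(g_i)\ \text{ is positive on both sides of $x$ if }\ t_{\alpha_l}(x)\notin U_i^l .
\end{equation}

Near the end $t=0$ of $J$, property (A) shows that exactly one of the $b_i$ is negative, and that the three norms ${\rm N}_{M'/M}(f_i)$ are negative. So we can fix $i$ such that $\alpha_1(g_i)$ is negative near this end. It is positive near the other end, by (\ref{support}) and (B). Hence the set $Y$ of points of $J$ where $\alpha_1(g_i)$ has odd order has an odd number of elements.

Let $Q$ be a closed point of $C_\kappa$ lying, via $\alpha_1$, under a point of $Y$. Then $t(Q)\neq0$, and by (\ref{product}) there is $j\neq i$ such that both $g_i$ and $g_j$ have odd order at $Q$. By (\ref{support}), every point $x\in C(R)$ lying over $Q$ via $\alpha_l$ satisfies $t_{\alpha_l}(x)\in U_i^l\cap U_j^l$ and $t_{\alpha_l}(x)\neq0$. For $l=2$, property (B) shows that there is no such point, so $Q$ has even degree over $\kappa$. For $l=1$ the number of such points is therefore even, and by (B) they all belong to $J$, hence to $Y$. Thus $Y$ has an even number of elements, a contradiction.
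\end{proof}

\begin{proof}[End of the proof of Proposition \ref{realcurve}]
Let $\widetilde K$ be the fixed field of a $2$-Sylow subgroup of the absolute Galois group of $K$. The factors of $K_1\otimes_K\widetilde K$ have no proper extension of odd degree, so $M'$ embeds over $M$ into each of them. By Lemma \ref{solvable}, $(F,h)$ is solvable over each factor. Taking transfers, we see that $(F^*,h^*)$ is solvable over $\widetilde K$, hence over a finite extension of $K$ of odd degree. By Lemma \ref{parity}, we can apply Lemma \ref{dictionary} with $\pi=\qf{1,1}^{\otimes r}$.
\end{proof}

\section{Products of quadratic extensions}

In the previous examples, the algebra $F$ decomposes further over the extension of odd degree. One could hope that descent holds over all fields when $E$ is split by a Galois $2$-extension. This is not so.

\begin{theo}\label{binary}
Over $K=\mathbf F_5(x,t_0,t_1,t_2,t_3)$ there are a quadratic form $q$ of dimension $14$ and elements $\delta_1,\dots,\delta_7\in K^\times$ such that $q$ is an orthogonal sum of binary forms of determinants $\delta_1,\dots,\delta_7$ over a cubic extension of $K$, but not over $K$. Equivalently, odd degree descent fails for $E=\prod K(\sqrt{-\delta_j})$ and the involution adjoint to $q$.
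\end{theo}

We use a classical reciprocity relation for the three quadratic subfields of a biquadratic extension (compare \cite{CF}, Exercise 5). Let $\kappa=\mathbf F_5(x)$, and note that $-1$ is a square in $\kappa$. Set $d_1=2$, $d_2=x$, $d_3=2x$, with indices modulo $3$. At the places $0$ and $\infty$, the $d_i$ represent the three nontrivial square classes, and $(d_i,d_j)\neq0$ for $i\neq j$. At any other place, some $d_i$ is a square. At the place $P$ defined by $x^2+x+1$, all of them are squares. Let $\alpha\in{\rm Br}(\kappa)$ be the quaternion class ramified exactly at $0$ and $P$, and consider the following equations in the Brauer group, with nonzero unknowns $b_1,b_2,b_3$:
\begin{equation}\label{system}
(b_i,d_i)=0\ \ (i=1,2,3),\qquad\sum_i(b_i,d_{i+1})=0,\qquad\sum_{i<j}(b_i,b_j)=\alpha .
\end{equation}

\begin{lemma}\label{hilbert}
The system {\rm(\ref{system})} has no solution in $\kappa$. It has a solution in $\kappa'=\mathbf F_5(y)$, where $x=y^3-y$.
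\end{lemma}

\begin{proof}
Given a solution in $\kappa$, set $\gamma_i=(b_i,d_{i+1})=(b_i,d_{i+2})$. At a place where some $d_l$ is a square, two of the $\gamma_i$ vanish, hence so does the third. By reciprocity, each $\gamma_i$ has the same invariant at $0$ and $\infty$. At these two places, the square class of $b_i$ is $1$ or $d_i$, according to whether $\gamma_i$ is locally trivial or not. So $\sum_{i<j}(b_i,b_j)$ has the same invariant at $0$ and $\infty$, which is not true of $\alpha$.

Let $p_1,p_2,p_3$ be the places of $\kappa'$ above $0$, and let $S$ consist of these and of the places above $P$. We define local solutions as follows. At $p_l$, take $b_l=1$ and $b_i=d_i$ for $i\neq l$. Above $P$, take $b_3=1$, and $b_1,b_2$ with $(b_1,b_2)=\alpha$. The invariants of $\alpha$ above $P$ add up to $\frac12$. So for each of the symbols $(b_i,d_j)$, $(b_2,b_1)$ and $(b_3,b_1b_2)$, the local invariants over $S$ add up to $0$.

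We now use a standard fact. Given finitely many $e_j\in\kappa'^\times$, and local elements $z_w$ ($w\in S$) with $\sum_{w\in S}{\rm inv}_w(z_w,e_j)=0$ for all $j$, there is $z\in\kappa'^\times$ in the square classes of the $z_w$ such that all the $(z,e_j)$ are locally trivial outside $S$. Indeed, add the zeros and poles of the $e_j$ to $S$, with $z_w=1$ at the new places. By class field theory and Chebotarev's theorem, there is $z$ in the given square classes that has even valuation at all but at most one of the places outside $S$. Reciprocity takes care of that place.

Choose in this way $b_1$ for the elements $d_1,d_2$, then $b_2$ for $d_1,d_2,b_1$, and then $b_3$ for $d_1,d_2,b_1b_2$. The equations (\ref{system}) hold at every place, hence over $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
Let $q_0$ and $q_1$ be the norm forms of the quaternion algebras of classes $\alpha$ and $\alpha+(d_1,d_2)$. Both are anisotropic, since these classes are ramified at $P$. Set
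\[
q=q_0\perp t_0q_1\perp t_1\qf{1,d_1}\perp t_2\qf{1,d_2}\perp t_3\qf{1,d_3},
\]
and let the $\delta_j$ be the seven elements $t_0$, $t_i$ and $d_id_{i+1}t_0t_i$, for $i=1,2,3$.

Over $\kappa$ and $\kappa'$, quadratic forms are classified by dimension, determinant and Hasse invariant. The Hasse invariant of $\qf{c_1c_2c_3,c_1,c_2,c_3}$ is $\sum_{i<j}(c_i,c_j)$, and
\[
\sum_{i<j}(b_id_{i+1},b_jd_{j+1})=\sum_{i<j}(b_i,b_j)+\sum_i(b_i,d_{i+1})+(d_1,d_2).
\]
Hence (\ref{system}) is equivalent to the existence of $b_0$ such that
\begin{equation}\label{forms}
\begin{gathered}
\qf{b_i,b_id_i}\simeq\qf{1,d_i}\quad(i=1,2,3),\\
\qf{b_0,b_1,b_2,b_3}\simeq q_0,\qquad\qf{b_0,b_1d_2,b_2d_3,b_3d_1}\simeq q_1 .
\end{gathered}
\end{equation}
By Lemma \ref{hilbert}, over $K\kappa'$ the form $q$ is therefore the orthogonal sum of the seven forms $b_0\qf{1,t_0}$, $b_i\qf{1,t_i}$ and $b_i\qf{d_it_i,d_{i+1}t_0}$.

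Suppose that a decomposition with these determinants exists over $K$, and pass to $\kappa((t_0))\cdots((t_3))$. Each square class of this field is the product of a class of $\kappa$ and a square-free monomial. The residue forms of $q$ are anisotropic, so only the monomials $1,t_0,t_1,t_2,t_3$ occur in values of $q$. This forces the seven summands to be $b_0\qf{1,t_0}$, $b_i\qf{1,t_i}$ and $c_i\qf{d_it_i,d_{i+1}t_0}$, with $b_0,b_i,c_i\in\kappa^\times$. The residue forms at $t_i$ give $\qf{b_i,c_id_i}\simeq\qf{1,d_i}$, so $c_i=b_i$ modulo squares. Together with the residue forms at $1$ and $t_0$, this gives (\ref{forms}) over $\kappa$, contradicting Lemma \ref{hilbert}.
\end{proof}

\end{document}
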